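\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fU}{\mathfrak{U}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the adiabatic theorem\\ for systems with a gap in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
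We give a short, self-contained proof of the generalised super-adiabatic theorem of Henheik and Teufel for lattice fermions that are gapped only in the bulk. The parallel transport property of the ground state is reduced to the fact that a non-negative differentiable function has derivative zero wherever it vanishes. The super-adiabatic states then come from one fixed point equation, and the propagation estimates from one Gronwall inequality.
\end{abstract}

\section{Introduction}

We reprove, by a direct argument, the adiabatic theorem of Henheik and Teufel \cite[Theorem 3.4]{HT} for interacting fermions on $\Z^d$. The theorem requires a spectral gap only for the Hamiltonian in the GNS representation of the infinite volume ground state. Nothing is assumed about finite samples, where edge states may close the gap.

To describe the result, let $H_0(t)$ be a short range Hamiltonian with a unique gapped ground state $\rho_0(t)$. Let $V(t)$ be the sum of another short range Hamiltonian and a Lipschitz potential, for instance that of a constant electric field. Write $\fU^{\eps,\eta}_{t,t_0}$ for the Heisenberg evolution generated by $\eta^{-1}(H_0+\eps V)$. Although $H_0+\eps V$ need not be gapped, there are states $\Pi^{\eps,\eta}(t)$ close to $\rho_0(t)$ such that, for every $n$ and every well localised observable $A$,
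\[
\big|\Pi^{\eps,\eta}(t_0)(\fU^{\eps,\eta}_{t,t_0}A)-\Pi^{\eps,\eta}(t)(A)\big|
=O\Big(\frac{\eps^{n+1}+\eta^{n+1}}{\eta^{d+1}}\Big)
\]
on bounded time intervals. They are called super-adiabatic non-equilibrium almost-stationary states (NEASS).

Adiabatic theory with errors uniform in the volume began with Bachmann, De Roeck and Fraas \cite{BDF}, who combined Lieb--Robinson bounds \cite{LR} with the quasi-local inverse of the Liouvillian from \cite{HW,BMNS}. Fermions were treated in \cite{MT}, gap-closing perturbations in \cite{Te}, and the thermodynamic limit under a uniform gap in \cite{HTu}. The proof in \cite{HT} runs this scheme in two nested boxes and controls both limits. It also uses the theorem of Moon and Ogata \cite{MO} on parallel transport of bulk-gapped ground states. The simplest earlier proof known to us is that of Becker, Teufel and Wesle \cite{BTW2}. It works directly in infinite volume, as we do, and takes parallel transport and the propagation estimates from the companion paper \cite{BTW1}. It also covers super-polynomially decaying and localised interactions. We do not treat these extensions, nor the finite volume result \cite[Theorem 4.1]{HT}.

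Our proof is shorter for three reasons. The first concerns the parallel transport condition, which says that $\dot\rho_0(E)=0$ when an almost local self-adjoint $E$ annihilates the ground state vector. In \cite{MO,BTW1} this is the hardest step, and it is proved by constructing an approximating sequence with controlled localisation. We observe that $|E|$ is again almost local and again annihilates the ground state vector. The functions $s\mapsto\rho_0(s)(|E|\pm E)$ therefore have a minimum at the time in question, and the condition follows. To our knowledge this argument is new. Second, time dependence and perturbation enter only through the single operator $D=\eta\partial_t+i\eps[V,\,\cdot\,]$. The whole expansion becomes one fixed point equation, and the Lipschitz potential never has to be inverted separately. Third, we measure localisation by commutators with single creation and annihilation operators. In these norms the Lieb--Robinson bound is a short Gronwall estimate that serves for all the evolutions involved.

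Apart from these points the ideas are known. The dressing ansatz comes from \cite{BDF,Te}, and Borel resummation of it from \cite{HTu}. Almost local observables and chains are taken from Kapustin and Sopenko \cite{KS}, and are also used in \cite{BTW1,BTW2}. Our norms are modelled on the oscillation norms for interacting particle systems \cite{Li,Ma}. No result of these papers is used without proof; we rely only on textbook facts about $C^*$-algebras.

Section~\ref{sec:frame} fixes the framework, Section~\ref{sec:thm} states the theorem, and Section~\ref{sec:proof} proves it. Two appendices supply the inverse Liouvillian and the locality estimates.

\section{The mathematical framework}\label{sec:frame}

Let $|x|$ be the $\ell^1$-norm on $\Z^d$ and $\langle x\rangle=1+|x|$. Put $\Lambda_k(x)=x+\{-k,\dots,k\}^d$ and $\Lambda_k=\Lambda_k(0)$. Let $I\subset\R$ be an open interval. Constants $C$ never depend on $\eps$, $\eta$, times, sites or observables.

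\subsection{The lattice and almost local observables}

For $X\subset\Z^d$ let $\mathcal C_X$ be the CAR algebra generated by $a_{x,i}$ with $x\in X$ and $1\le i\le r$, and let $\cA_X$ be its even part. Then $\cA_X$ commutes with $\mathcal C_Y$ if $X\cap Y=\emptyset$. As in \cite{HT}, the observable algebra is $\cA=\cA_{\Z^d}$. An observable is \emph{local} if it lies in $\cA_X$ for a finite $X$, and \emph{gauge invariant} if it is fixed by all the automorphisms $a_{x,i}\mapsto e^{i\theta}a_{x,i}$.

Each mode has two Majorana unitaries $\gamma=a+a^*$ and $\gamma=i(a-a^*)$. The contraction $A\mapsto\frac12(A+\gamma A\gamma)$ deletes the even Majorana monomials containing $\gamma$ and fixes the others. The product of these contractions over all $\gamma$ outside $X$ converges strongly to the trace preserving conditional expectation $\EE_X:\cA\to\cA_X$. It preserves self-adjointness and gauge invariance. Define
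\[
\osc_y(A)=\sum_{i=1}^r\big(\|[a_{y,i},A]\|+\|[a^*_{y,i},A]\|\big)\le 4r\|A\|.
\]
Telescoping the product, and using $\|A-\gamma A\gamma\|=\|[\gamma,A]\|$, gives
\begin{equation}\label{eq:E}
\|A-\EE_XA\|\le\sum_{y\notin X}\osc_y(A).
\end{equation}
Since $\EE_{Z^c}A$ commutes with $\mathcal C_Z$, it follows that
\begin{equation}\label{eq:comm}
\|[B,A]\|\le2\|B\|\sum_{z\in Z}\osc_z(A)\qquad(B\in\mathcal C_Z,\ A\in\cA).
\end{equation}

For $\nu\in\mathbb N_0$ and $x\in\Z^d$ set
\[
\|A\|_{\nu,x}=\|A\|+\sum_y\langle y-x\rangle^\nu\osc_y(A),\qquad \|A\|_{\osc}=\|A\|_{0,x}.
\]
Different centres $x$ give equivalent norms. The norms are submultiplicative, and by Fatou's lemma they are lower semicontinuous on $\cA$. The observables for which all of them are finite are called \emph{almost local} and form a Fr\'echet $*$-algebra $\cA_\infty$.

Decompose $A$ into shells $A_{x,0}=\EE_{\{x\}}A$ and $A_{x,k}=\EE_{\Lambda_k(x)}(1-\EE_{\Lambda_{k-1}(x)})A$ for $k\geq1$. By \eqref{eq:E} and the definition of the norms,
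\begin{equation}\label{eq:shell}
\|A_{x,k}\|\le(1+k)^{-\nu}\|A\|_{\nu,x},\qquad
\|B\|_{\nu,x}\le C(1+k)^{\nu+d}\|B\|\quad(B\in\cA_{\Lambda_k(x)}).
\end{equation}
Hence $A=\sum_kA_{x,k}$ converges in $\cA_\infty$ for every $A\in\cA_\infty$.

Let $\cS$ be the set of bounded non-increasing $f:[0,\infty)\to(0,\infty)$ that satisfy $f(s+s')\ge f(s)f(s')$ and decay faster than any power. For $f\in\cS$, the space $\cD_f$ consists of the $A\in\cA$ with
\[
\|A\|_f=\|A\|+\sup_{k\ge1}\|A-\EE_{\Lambda_k}A\|/f(k)<\infty.
\]

\begin{lem}[Almost local observables]\label{lem:al}\leavevmode
\begin{enumerate}
\item[(a)] $A\in\cA_\infty$ if and only if $\dist(A,\cA_{\Lambda_k})$ decays faster than any power of $k$. Moreover $\cA_\infty=\bigcup_{f\in\cS}\cD_f$, and each inclusion $\cD_f\subset\cA_\infty$ is continuous.
\item[(b)] Let $L:\cA_\infty\to\cA$ be linear and continuous. If $\|LA\|_{\nu,x}\le M(1+k)^\mu\|A\|$ for all $k$ and all $A\in\cA_{\Lambda_k(x)}$, then $\|LA\|_{\nu,x}\le2M\|A\|_{\mu+2,x}$ on $\cA_\infty$.
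\item[(c)] A sequence that is bounded in $\cA_\infty$ and converges in operator norm converges in $\cA_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) use \eqref{eq:E}, the bound $\osc_y(A)\le4r\dist(A,\cA_{\Lambda_k})$ for $y\notin\Lambda_k$, and Lemma~\ref{lem:weight}. For (b) sum over the shells using \eqref{eq:shell}. For (c) use $\|A\|_{\nu,x}\le CR^{\nu+d}\|A\|+R^{-1}\|A\|_{\nu+1,x}$, valid for all $R\ge1$.
\end{proof}

\subsection{Interactions and associated chains}

An \emph{interaction} $\Psi$ assigns to each finite $Z\subset\Z^d$ a self-adjoint, gauge invariant $\Psi(Z)\in\cA_Z$. For $\zeta\in\cS$ and $n\in\mathbb N_0$ put
\[
\|\Psi\|_{\zeta,n}=\sup_{y,z}\frac{\langle y-z\rangle^{d+1}}{\zeta(|y-z|)}\sum_{Z\ni y,z}\diam(Z)^n\|\Psi(Z)\|.
\]
A termwise smooth time-dependent interaction belongs to $\cB_{I,\zeta,n}$ if for each $j\geq0$ there is $\zeta^{(j)}\in\cS$, with $\zeta^{(0)}=\zeta$, such that $\sup_t\|\partial_t^j\Psi(t)\|_{\zeta^{(j)},n}<\infty$. Let $\cB_{I,\zeta,\infty}=\bigcap_n\cB_{I,\zeta,n}$ and $\cB_{I,\cS,\infty}=\bigcap_n\bigcup_{\zeta\in\cS}\cB_{I,\zeta,n}$. These are the infinite volume classes of \cite{HT}, which carry a superscript $\circ$ there.

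For the estimates we need only
\[
J_\Psi(y,z)=\sum_{Z\ni y,z}\|\Psi(Z)\|,\qquad[\Psi]_\kappa=\sup_z\sum_y\kappa(y-z)J_\Psi(y,z),
\]
where $\kappa:\Z^d\to[1,\infty)$ is a weight. We write $[\Psi]_\nu$ when $\kappa=\langle\cdot\rangle^\nu$. If $\Psi\in\cB_{I,\cS,\infty}$, then every $[\partial_t^j\Psi(t)]_\nu$ is bounded in $t$. If $\Psi\in\cB_{I,\exp(-a\,\cdot),0}$, then so is $[\Psi(t)]_\kappa$ for $\kappa=e^{a|\cdot|}$.

The Liouvillian is $\cL_\Psi A=\sum_Z[\Psi(Z),A]$, and we abbreviate $\delta_\Psi=i\cL_\Psi$. The sum converges absolutely on $\cA_\infty$, because \eqref{eq:comm} gives
\begin{equation}\label{eq:abs}
\sum_Z\|[\Psi(Z),A]\|\le2[\Psi]_0\|A\|_{\osc}.
\end{equation}

A \emph{chain} is a family $\Phi=(\Phi_x)_{x\in\Z^d}$ of self-adjoint, gauge invariant observables with $\|\Phi\|_\nu=\sup_x\|\Phi_x\|_{\nu,x}<\infty$ for all $\nu$. Its derivation is $\delta_\Phi A=i\sum_x[\Phi_x,A]$. Linear maps on observables act on chains termwise; for example $(\delta_\Phi\Phi')_x=\delta_\Phi\Phi'_x$. Let $\fC$ be the space of time-dependent chains whose terms are smooth in operator norm and for which all the norms
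\[
p_\nu(\Phi)=\max_{j\le\nu}\,\sup_{t\in I}\|\partial_t^j\Phi(t)\|_\nu
\]
are finite. By Taylor's formula, such a chain is smooth in every $\|\cdot\|_\nu$.

An interaction $\Psi$ defines the chain $\Phi_x=\sum_{Z\ni x}\Psi(Z)/|Z|$. Conversely, a chain $\Phi$ defines the interaction with $\Psi_\Phi(\Lambda_k(x))=(\Phi_x)_{x,k}$ and no other terms.

\begin{lem}[Interactions and chains]\label{lem:chain}
The first conversion maps $\cB_{I,\cS,\infty}$ into $\fC$, the second maps $\fC$ into $\cB_{I,\cS,\infty}$, and both preserve the derivation. Moreover $[\Psi_\Phi]_\nu\le C\|\Phi\|_{\nu+2d+2}$ and
\begin{equation}\label{eq:abschain}
\sum_x\|[\Phi_x,A]\|\le C\|\Phi\|_{2d+2}\|A\|_{\osc}.
\end{equation}
\end{lem}

\begin{proof}
For the first conversion, $\|\Phi_x\|\le J_\Psi(x,x)$ and $\osc_y(\Phi_x)\le4rJ_\Psi(x,y)$. The same bounds hold for all time derivatives, so smoothness follows from Taylor's formula applied termwise.

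For the second, \eqref{eq:shell} gives $\|\Psi_\Phi(\Lambda_k(x))\|\le(1+k)^{-\mu}\|\Phi\|_\mu$ for every $\mu$, and likewise for time derivatives. A site lies in $(2k+1)^d$ boxes of radius $k$, each with $(2k+1)^d$ sites. Summing over $k$ gives the bound on $[\Psi_\Phi]_\nu$. A box containing $y$ and $z$ has $k\ge|y-z|/2d$. Thus $\sum_{Z\ni y,z}\diam(Z)^n\|\partial_t^j\Psi_\Phi(t,Z)\|$ decays faster than any power of $|y-z|$, uniformly in $t,y,z$. Lemma~\ref{lem:weight} then provides the weights $\zeta^{(j)}$.

Finally, \eqref{eq:abs} implies \eqref{eq:abschain} and allows the sums defining the derivations to be regrouped.
\end{proof}

From now on we identify $H_0$ and other interactions in $\cB_{I,\cS,\infty}$ with their chains.

\subsection{Lipschitz potentials}

Let $C_v$ denote the Lipschitz constant of $v:\Z^d\to\R$. The class $\mathcal V_I$ consists of the time-dependent $v$ that are smooth in $t$ at each site and satisfy $\sup_tC_{\partial_t^jv(t)}<\infty$ for all $j\geq0$. With $n_x=\sum_ia^*_{x,i}a_{x,i}$, the potential $V_v$ is the interaction with on-site terms $v(x)n_x$. These terms need not be bounded in $x$. Still, $\delta_{V_v}A=i\sum_xv(x)[n_x,A]$ converges absolutely on $\cA_\infty$ by \eqref{eq:comm}.

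\section{The adiabatic theorem for infinite systems with a gap in the bulk}\label{sec:thm}

We study $H^\eps(t)=H_0(t)+\eps V(t)$ with $V=H_1+V_v$. Let $H^{\eps,\Lambda_k}$ be the sum of its terms supported in $\Lambda_k$, and let $U_k$ solve $i\eta\,\partial_tU_k(t,s)=H^{\eps,\Lambda_k}(t)U_k(t,s)$ with $U_k(s,s)=1$. The Heisenberg evolution is
\[
\fU^{\eps,\eta}_{t,s}A=\lim_{k\to\infty}U_k(t,s)^*A\,U_k(t,s).
\]
The evolution with $H_0$ frozen at time $t$ is the group $\tau_u=e^{u\delta_{H_0(t)}}$. Both exist by Lemma~\ref{lem:LR}. That lemma also shows that $\tau_u$ leaves $\cA_\infty$ invariant, so the local observables are a core for its generator.

A \emph{ground state} of $H_0(t)$ is a state $\rho$ with $\rho(A^*\cL_{H_0(t)}A)\ge0$ for all local $A$. Such a state is $\tau$-invariant. In its GNS representation $(\pi,\Omega)$ there is a unique self-adjoint $H_\rho\ge0$ with $H_\rho\Omega=0$ and $\pi(\tau_uA)=e^{iuH_\rho}\pi(A)e^{-iuH_\rho}$; see \cite[Proposition 5.3.19]{BR}.

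\medskip\noindent\textbf{Assumption on the interactions.}
\begin{itemize}
\item[(I)] $H_0,H_1\in\cB_{I,\exp(-a\,\cdot),\infty}$ for some $a>0$, and $v\in\mathcal V_I$.
\end{itemize}
\noindent\textbf{Assumptions on the ground state.}
\begin{itemize}
\item[(G1)] \textbf{Uniqueness.} $H_0(t)$ has exactly one ground state $\rho_0(t)$ for each $t\in I$.
\item[(G2)] \textbf{Gap.} For some $g>0$, the spectrum of $H_{\rho_0(t)}$ lies in $\{0\}\cup[2g,\infty)$ for all $t\in I$.
\item[(G3)] \textbf{Regularity.} $t\mapsto\rho_0(t)(A)$ is differentiable whenever $f\in\cS$ and $A\in\cD_f$.
\end{itemize}
These are the hypotheses of \cite{HT}, except that we omit their condition (I2) and their bound on $\dot\rho_0$. By Lemma~\ref{lem:al}(a), (G3) applies to every $A\in\cA_\infty$.

Fix a real even Schwartz function $w$ such that $\hat w(\xi)=\int w(u)e^{iu\xi}du$ equals $1$ at $\xi=0$ and vanishes for $|\xi|\ge g$. The function $W(u)=\int_{-\infty}^uw-\mathbf 1_{\{u>0\}}$ is odd away from $0$ and decays faster than any power. At each time define
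\[
\cJ A=\int_\R w(u)\,\tau_uA\,du,\qquad\cI A=\int_\R W(u)\,\tau_uA\,du.
\]
The next two propositions collect what we need about these maps. They are proved in Appendices~\ref{app:loc} and~\ref{app:inv}, respectively.

\begin{prop}[Quasi-locality estimates]\label{prop:loc}
Assume {\rm(I)}. Let $\Phi\in\fC$, and let $G$ be either an element of $\fC$ or $V$.
\begin{enumerate}
\item At each time, $\delta_G$ is a continuous derivation of $\cA_\infty$ and $[\delta_G,\delta_\Phi]=\delta_{\delta_G\Phi}$. The maps $(\Phi,\Phi')\mapsto\delta_\Phi\Phi'$ and $\Phi\mapsto\delta_V\Phi$ are continuous with values in $\fC$.
\item At each time, $\delta_\Phi$ generates a group of automorphisms of $\cA$ with
\begin{equation}\label{eq:exp}
\|e^{u\delta_\Phi}A\|_{\nu,x}\le\exp\big(C|u|\,\|\Phi\|_{\nu+2d+2}\big)\|A\|_{\nu,x}.
\end{equation}
The map $e^{u\delta_\Phi}$ preserves $C^1$ curves $I\to\cA_\infty$. On such curves, both for $\partial=\partial_t$ and for $\partial=\delta_G$,
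\begin{equation}\label{eq:duh}
[\partial,e^{u\delta_\Phi}]=\int_0^ue^{u'\delta_\Phi}\,\delta_{\partial\Phi}\,e^{(u-u')\delta_\Phi}\,du'.
\end{equation}
\item Let $X$ be finite and non-empty and $A\in\cA_X$. Then $s\mapsto\fU^{\eps,\eta}_{t,s}A$ is a $C^1$ curve in $\cA_\infty$, it is annihilated by $\eta\partial_s+\delta_{H^\eps(s)}$, and for $\eps,\eta\in(0,1]$
\begin{equation}\label{eq:cone}
\|\fU^{\eps,\eta}_{t,s}A\|_{\osc}\le C(1+|t-s|/\eta)^d\,|X|\,\|A\|.
\end{equation}
\item $\cI$ and $\cJ$ map $\cA_\infty$ to $\cA_\infty$ and $\fC$ to $\fC$. The value and the derivatives of $\cI\Phi$ at time $t$ are determined by those of $H_0$ and $\Phi$ at time $t$.
\end{enumerate}
\end{prop}

\begin{prop}[Inverting the Liouvillian in the bulk]\label{prop:inv}
Assume {\rm(I)}, {\rm(G1)} and {\rm(G2)}. At each time, for $A,B\in\cA_\infty$,
\begin{gather}
\delta_{H_0}\cI A=A-\cJ A,\label{eq:inv}\\
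\rho_0\big(B\,(\cJ A)\big)=\rho_0(B)\rho_0(A)=\rho_0\big((\cJ A)\,B\big).\label{eq:fac}
\end{gather}
Moreover, for every chain $\Phi$, the following identities hold on $\cA_\infty$:
\begin{equation}\label{eq:dual}
\rho_0\circ\delta_{\cJ\Phi}=0,\qquad\rho_0\circ\delta_V\circ\cJ=0,\qquad\rho_0\circ\delta_{\cI\Phi}=-\rho_0\circ\delta_\Phi\circ\cI.
\end{equation}
\end{prop}

We can now state the theorem. As in the construction of \cite{HT}, $H^\eps$ is regarded as a family in $\eps$, so that its time derivatives are those of $H_0$ and of $V$.

\begin{thm}[Adiabatic theorem with a gap in the bulk]\label{thm:main}
Assume {\rm(I)} and {\rm(G1)--(G3)}. There are interactions $S^{\eps,\eta}\in\cB_{I,\cS,\infty}$, for $\eps\in(0,1]$ and $\eta\in[0,1]$, such that the automorphisms $\beta^{\eps,\eta}(t)=e^{i\eps\cL_{S^{\eps,\eta}(t)}}$ satisfy $\|\beta^{\eps,\eta}(t)A-A\|\le C(\eps+\eta)\|A\|_{\osc}$, and the states
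\[
\Pi^{\eps,\eta}(t)=\rho_0(t)\circ\beta^{\eps,\eta}(t)
\]
have the following properties.
\begin{enumerate}
\item \textbf{Intertwining.} For each $n\in\mathbb N$ there is $C_n$ such that, for all $\eps,\eta\in(0,1]$, all $t,t_0\in I$, all finite $X$ and all $A\in\cA_X$,
\begin{multline}\label{eq:main}
\big|\Pi^{\eps,\eta}(t_0)(\fU^{\eps,\eta}_{t,t_0}A)-\Pi^{\eps,\eta}(t)(A)\big|\\
\le C_n\,\frac{\eps^{n+1}+\eta^{n+1}}{\eta^{d+1}}\,\big(1+|t-t_0|^{d+1}\big)\,\|A\|\,|X|.
\end{multline}
For $f\in\cS$ and $A\in\cD_f$ the bound holds with $\|A\|_f$ in place of $\|A\|\,|X|$ and a constant depending also on $f$.
\item \textbf{Locality in time.} $\beta^{\eps,\eta}(t)$ is determined by $H^\eps$ and its time derivatives at $t$.
\item \textbf{Stationarity.} If all time derivatives of $H^\eps$ vanish at $t$, then $\Pi^{\eps,\eta}(t)=\Pi^{\eps,0}(t)$.
\item \textbf{Return to the ground state.} If in addition $V(t)=0$, then $\Pi^{\eps,\eta}(t)=\Pi^{\eps,0}(t)=\rho_0(t)$.
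\end{enumerate}
\end{thm}

This contains \cite[Theorem 3.4]{HT}, where \eqref{eq:main} is stated with $|X|^2$. Assumption (G1) is used only to show that $0$ is a simple eigenvalue of $H_{\rho_0(t)}$, and can be replaced by that property.

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We look for $\beta=e^{\delta_T}$ with $T\in\fC$. We first compute the error for an arbitrary $T$. We then cancel it with a formal power series, resum that series, and estimate what is left. Put
\[
D=\eta\partial_t+\eps\delta_V,\qquad\nabla=\delta_{H_0}+D.
\]
These operators act both on curves of observables and on $\fC$.

\medskip\noindent\textbf{(a) An exact formula for the error.}
Fix $t$ and a local $A$, and let $B(s)=\beta(s)\fU^{\eps,\eta}_{t,s}A$. The left side of \eqref{eq:main} is the modulus of the increment of $s\mapsto\rho_0(s)(B(s))$ between $t_0$ and $t$.

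The curve $s\mapsto\fU^{\eps,\eta}_{t,s}A$ is annihilated by $\nabla$. Also $e^{u\delta_T}\delta_\Phi e^{-u\delta_T}=\delta_{e^{u\delta_T}\Phi}$ for every chain $\Phi$, since $e^{u\delta_T}$ is an automorphism. Hence \eqref{eq:duh} gives
\[
\nabla B=\delta_{Q(T)}B,\qquad Q(T)=\int_0^1e^{u\delta_T}\nabla T\,du.
\]
Here $Q(T)$ is a chain at each time by \eqref{eq:exp}, and \eqref{eq:abschain} justifies exchanging the integral with the sum over sites.

For every $C^1$ curve $B$ in $\cA_\infty$ we have $\frac d{ds}\rho_0(B)=\dot\rho_0(B)+\rho_0(\dot B)$. To see this, write the increment as
\[
\big(\rho_0(s')-\rho_0(s)\big)(B(s))+\rho_0(s')\big(B(s')-B(s)\big),
\]
and use (G3) and $\|\rho_0(s')\|=1$. Since $\rho_0\circ\delta_{H_0}=0$, we obtain
\[
\eta\frac d{ds}\rho_0(B)=\big(\eta\dot\rho_0-\eps\,\rho_0\circ\delta_V\big)(B)+\rho_0(\delta_{Q(T)}B).
\]
The first term is given by the following lemma, which we prove after the theorem.

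\begin{lem}[Derivative of the ground state]\label{lem:key}
Let $K=\cI(DH_0)=\eta\,\cI\dot H_0+\eps\,\cI\delta_VH_0\in\fC$. Then $\eta\dot\rho_0-\eps\,\rho_0\circ\delta_V=\rho_0\circ\delta_K$ on $\cA_\infty$.
\end{lem}

\noindent Consequently
\begin{equation}\label{eq:error}
\eta\frac d{ds}\rho_0(B)=\rho_0\big(\delta_{K+Q(T)}B\big).
\end{equation}
By \eqref{eq:dual}, chains in the range of $\cJ$ do not contribute to the right side. It therefore suffices to bring $K+Q(T)$ into that range up to a small error.

\medskip\noindent\textbf{(b) The formal solution.}
Consider formal power series in $(\eps,\eta)$ with coefficients in $\fC$ and no constant term. For such a series $\hat T$, expanding the exponential in $Q$ gives
\[
K+Q(\hat T)=\delta_{H_0}\hat T+N(\hat T),\qquad
N(\hat T)=K+D\hat T+\sum_{k\ge1}\frac{\delta_{\hat T}^k\nabla\hat T}{(k+1)!}.
\]
The operator $D$ raises the total degree by one, and each term of the last sum contains $\hat T$ at least twice. So the part of $N(\hat T)$ of degree $m$ involves only the parts of $\hat T$ of degree less than $m$. By Proposition~\ref{prop:loc}, items 1 and 4, the equation
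\begin{equation}\label{eq:fix}
\hat T=-\cI N(\hat T)
\end{equation}
therefore has a unique solution $\hat T=\sum_{j+l\ge1}\eps^j\eta^l\,T_{jl}$ with $T_{jl}\in\fC$. By \eqref{eq:inv} it satisfies
\begin{equation}\label{eq:formal}
K+Q(\hat T)=\cJ N(\hat T).
\end{equation}

\medskip\noindent\textbf{(c) Resummation.}
Choose $M_{jl}\ge\max\{1,p_{j+l}(T_{jl})\}$. These numbers can be taken to depend only on $w$ and the bounds in (I). Put $c_{jl}=((j+l)!\,M_{jl})^{-2}$ and
\begin{equation}\label{eq:T}
T=\sum_{j+l\geq1:\ \eps^j\eta^l\le c_{jl}}\eps^j\eta^l\,T_{jl}.
\end{equation}
For fixed $(\eps,\eta)$ only finitely many terms are non-zero, because $c_{jl}$ decays factorially. Thus $T\in\fC$. We define $S^{\eps,\eta}=\eps^{-1}\Psi_T$, which lies in $\cB_{I,\cS,\infty}$ by Lemma~\ref{lem:chain}. Then $\beta^{\eps,\eta}=e^{\delta_T}$.

Let $h=\max\{\eps,\eta\}$, and let the subscript ${\le n}$ denote the part of a formal series of degree at most $n$. We claim that for all $n,\nu\ge0$
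\begin{equation}\label{eq:borel}
p_\nu(T-\hat T_{\le n})\le C_{n,\nu}\,h^{n+1}.
\end{equation}
A term of \eqref{eq:T} with $j+l\ge\max\{\nu,2n+2\}$ has $\eps^j\eta^l\le h^{n+1}\sqrt{c_{jl}}$. Its $p_\nu$-norm is thus at most $h^{n+1}/(j+l)!$, which is summable over $j$ and $l$. The finitely many other terms of degree greater than $n$ are $O(h^{n+1})$. A term of degree at most $n$ is missing from \eqref{eq:T} only if $h>c_{jl}$, and then it is $O(h^{n+1})$ too. This proves the claim.

For $n=0$ it says that $T=O(h)$ in $\fC$. With \eqref{eq:abschain} this gives $\|\beta^{\eps,\eta}A-A\|\le\|\delta_TA\|\le Ch\|A\|_{\osc}$.

\medskip\noindent\textbf{(d) Conclusion.}
Let $n\ge1$. By Taylor's formula,
\[
Q(T)=\sum_{k=0}^{n-1}\frac{\delta_T^k\nabla T}{(k+1)!}+\int_0^1\frac{(1-u)^n}{n!}\,e^{u\delta_T}\delta_T^n\nabla T\,du.
\]
The integrand contains $n+1$ factors $T=O(h)$. By Proposition~\ref{prop:loc}, items 1 and 2, the integral is $O(h^{n+1})$ in each norm $\|\cdot\|_\nu$, uniformly in time. The sum is built from continuous multilinear maps on $\fC$. By \eqref{eq:borel} we may replace $T$ in it by $\hat T_{\le n}$ at a cost $O(h^{n+1})$. The result is a polynomial in $(\eps,\eta)$ that agrees with $Q(\hat T)$ up to degree $n$. So \eqref{eq:formal} yields
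\[
K+Q(T)=\cJ\big(N(\hat T)_{\le n}\big)+R_n,\qquad\sup_{s\in I}\|R_n(s)\|_{2d+2}\le C_nh^{n+1}.
\]
Insert this into \eqref{eq:error}. The first term drops out by \eqref{eq:dual}. For $A\in\cA_X$ with $X\neq\emptyset$, the bounds \eqref{eq:abschain}, \eqref{eq:exp} with $\nu=0$, and \eqref{eq:cone} give
\[
\Big|\frac d{ds}\rho_0(B)\Big|\le\frac{C_nh^{n+1}}\eta\,\|B(s)\|_{\osc}
\le\frac{C_nh^{n+1}}\eta\Big(1+\frac{|t-s|}\eta\Big)^d|X|\,\|A\|.
\]
The mean value inequality now gives \eqref{eq:main}; for $X=\emptyset$ there is nothing to prove. For $A\in\cD_f$, apply \eqref{eq:main} to each shell $A_{0,k}$ and use
\[
\sum_k|\Lambda_k|\,\|A_{0,k}\|\le C\|A\|_{d+2,0}\le C_f\|A\|_f,
\]
which follows from \eqref{eq:shell} and Lemma~\ref{lem:al}(a). This proves property 1.

The recursion \eqref{eq:fix} uses only $\partial_t$, $\delta_V$, $\cI$ and derivations of chains. By induction, the value and derivatives of each $T_{jl}$ at $t$ are determined by those of $H_0$ and $V$ at $t$. The summation range in \eqref{eq:T} does not depend on $t$, so property 2 follows.

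If all derivatives of $H_0$ and $V$ vanish at $t$, then $T_{jl}(t)$ is therefore the same as for the time-independent pair $H_0(t),V(t)$. For that pair all coefficients are constant in time, so $\eta$ drops out of \eqref{eq:fix}. Hence $T_{jl}(t)=0$ for $l\ge1$, and \eqref{eq:T} does not depend on $\eta$ at time $t$. This is property 3. If also $V(t)=0$, then $K=0$ for that pair and \eqref{eq:fix} is solved by $\hat T=0$. This is property 4.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $t$, and write $\rho=\rho_0(t)$ and $\dot\rho=\dot\rho_0(t)$. All maps are taken at time $t$. We first prove the parallel transport condition
\begin{equation}\label{eq:pt}
\dot\rho(\cJ A)=0\qquad(A\in\cA_\infty).
\end{equation}
We may assume $A=A^*$. Then $E=\cJ A-\rho(A)\mathbf 1$ is self-adjoint and almost local, and $\rho(E^2)=0$ by \eqref{eq:fac}. By the Cauchy--Schwarz inequality, $\rho(E)=\rho(|E|)=0$.

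The observable $|E|$ is almost local. Indeed, operator monotonicity of the square root gives $\|\sqrt P-\sqrt{P'}\|\le\|P-P'\|^{1/2}$ for $P,P'\ge0$. With $E_k=\EE_{\Lambda_k}E$ we have $|E_k|\in\cA_{\Lambda_k}$ and
\[
\big\||E|-|E_k|\big\|\le\|E^2-E_k^2\|^{1/2}\le\big(2\|E\|\,\|E-E_k\|\big)^{1/2}.
\]
The right side decays faster than any power of $k$, so Lemma~\ref{lem:al}(a) applies.

By (G3) the two functions $s\mapsto\rho_0(s)(|E|\pm E)$, with $E$ held fixed, are differentiable. They are non-negative and vanish at the interior point $s=t$. So both derivatives vanish there, and subtracting them gives $\dot\rho(E)=0$. Since $\dot\rho(\mathbf 1)=0$, this is \eqref{eq:pt}.

The rest follows the computation of \cite{MO}, with $D$ in place of $\partial_t$. Let $\phi=\eta\dot\rho-\eps\,\rho\circ\delta_V$. By \eqref{eq:pt} and \eqref{eq:dual} we have $\phi\circ\cJ=0$, so \eqref{eq:inv} gives $\phi=\phi\circ\delta_{H_0}\circ\cI$. Differentiating $\rho_0(s)\circ\delta_{H_0(s)}=0$ with the product rule from step (a), and using Proposition~\ref{prop:loc}, item 1, we find
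\[
\dot\rho\circ\delta_{H_0}=-\rho\circ\delta_{\dot H_0},\qquad
\rho\circ\delta_V\circ\delta_{H_0}=\rho\circ[\delta_V,\delta_{H_0}]=\rho\circ\delta_{\delta_VH_0}.
\]
Thus $\phi\circ\delta_{H_0}=-\rho\circ\delta_{DH_0}$. By the last identity in \eqref{eq:dual},
\[
\phi=-\rho\circ\delta_{DH_0}\circ\cI=\rho\circ\delta_{\cI(DH_0)}.\qedhere
\]
\end{proof}

\appendix
\section{Inverting the Liouvillian in the bulk}\label{app:inv}

The argument is standard; compare \cite{BMNS,MO}.

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
The function $W$ has derivative $w$ away from $0$, and $W(0^-)-W(0^+)=1$. Integration by parts gives
\[
\delta_{H_0}\cI A=\int W(u)\,\partial_u\tau_uA\,du=A-\cJ A.
\]
The polynomial bound \eqref{eq:tau} below justifies moving $\delta_{H_0}$ under the integral.

Write $\rho=\rho_0(t)$, and let $P$ be the projection onto $\ker H_\rho$. For a unit vector $\psi\in\ker H_\rho$ and local $A$,
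\[
\langle\psi,\pi(A^*\cL_{H_0}A)\psi\rangle=\langle\pi(A)\psi,H_\rho\,\pi(A)\psi\rangle\ge0.
\]
So $\psi$ defines a ground state, which equals $\rho$ by (G1). By polarisation, $P\pi(A)P=\rho(A)P$ for all $A\in\cA$. By (G2), $\hat w(H_\rho)=P$. Hence
\[
\pi(\cJ A)\Omega=\hat w(H_\rho)\pi(A)\Omega=P\pi(A)\Omega=\rho(A)\Omega.
\]
Applying this to $A$ and to $A^*$ proves \eqref{eq:fac}.

In particular $\rho([\cJ A,B])=0$, and summing over local terms gives the first two identities in \eqref{eq:dual}. Finally, $\rho$ is $\tau$-invariant and $W$ is odd, so
\[
\rho([\cI\Phi_x,A])=\int W(u)\,\rho([\Phi_x,\tau_{-u}A])\,du=-\rho([\Phi_x,\cI A]).
\]
Summing over $x$ gives the third.
\end{proof}

\section{Quasi-locality estimates}\label{app:loc}

This appendix proves Proposition~\ref{prop:loc}. All the maps below preserve self-adjointness and gauge invariance, so a bound that is uniform in the centre $x$ is also a bound on chains.

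\subsection{Derivations}

\begin{lem}[Quasi-locality of derivations]\label{lem:der}
With $\mu=\nu+2d+3$,
\[
\|\delta_\Psi A\|_{\nu,x}\le C[\Psi]_\nu\|A\|_{\mu,x},\qquad
\|\delta_{V_v}A\|_{\nu,x}\le C\big(C_v+|v(x)|\big)\|A\|_{\mu,x}.
\]
The term $|v(x)|$ can be omitted if $A$ is gauge invariant.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:al}(b) it suffices to consider $A\in\cA_Y$ with $Y=\Lambda_k(x)$. Then $\|\delta_\Psi A\|\le2|Y|[\Psi]_0\|A\|$, which controls $\osc_y(\delta_\Psi A)$ for $y\in Y$. For $y\notin Y$, only sets $Z$ that contain $y$ and meet $Y$ contribute, so
\[
\osc_y(\delta_\Psi A)\le8r\|A\|\sum_{z\in Y}J_\Psi(y,z).
\]
Using $\langle y-x\rangle\le\langle y-z\rangle\langle z-x\rangle$, we get $\|\delta_\Psi A\|_{\nu,x}\le C(1+k)^{\nu+2d}[\Psi]_\nu\|A\|$.

Next, $\delta_{V_v}A$ lies in $\cA_Y$ and has norm at most $2r|Y|\,\|A\|\max_Y|v|$, where $\max_Y|v|\le|v(x)|+dkC_v$. Now apply \eqref{eq:shell}. If $A$ is gauge invariant, so are its shells, and we may replace $v$ by $v-v(x)$.
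\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}, item 1]
The continuity statements follow from Lemmas~\ref{lem:der} and~\ref{lem:chain} and the Leibniz rule in $t$. The partial sums of $\delta_\Phi A=i\sum_x[\Phi_x,A]$ belong to truncations of $\Phi$, so they are bounded in $\cA_\infty$. By Lemma~\ref{lem:al}(c) they converge there. We may thus apply $\delta_G$ termwise, which gives $\delta_G\delta_\Phi A=\delta_{\delta_G\Phi}A+\delta_\Phi\delta_GA$.
\end{proof}

\subsection{Dynamics}

The following lemma is a version of the Lieb--Robinson bound \cite{LR} and of the resulting construction of the dynamics; compare \cite{NSY}.

\begin{lem}[Lieb--Robinson bound]\label{lem:LR}
Let $G=\Psi+V_v$ with $\Psi\in\cB_{I,\cS,\infty}$ and $v\in\mathcal V_I$. The finite volume Heisenberg evolutions generated by $G$ converge strongly to automorphisms $\fU_{t,s}$ of $\cA$. For $A\in\cA_\infty$, the curve $B(s)=\fU_{t,s}A$ is $C^1$ in $\cA_\infty$ and solves $\dot B=-\delta_GB$.

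Let $\omega,\kappa:\Z^d\to[1,\infty)$ satisfy $\omega(y)\le\kappa(y-z)\omega(z)$, and suppose $M=\sup_s[\Psi(s)]_\kappa<\infty$. Then for local $A$
\begin{equation}\label{eq:LR}
\sum_y\omega(y)\osc_y(\fU_{t,s}A)\le e^{8rM|t-s|}\sum_y\omega(y)\osc_y(A).
\end{equation}
For $\omega=\langle\cdot-x\rangle^\nu$ and $\kappa=\langle\cdot\rangle^\nu$ this holds for all $A\in\cA_\infty$.
\end{lem}

\begin{proof}
Let $A$ be supported in $\Lambda_k$, and let $G^k$ be the sum of the terms of $G$ in $\Lambda_k$. The finite volume evolution $B_k(s)$ solves $\dot B_k=-i[G^k,B_k]$ with $B_k(t)=A$. Let $y\in\Lambda_k$, and let $b$ be one of the $2r$ operators $a_{y,i},a^*_{y,i}$. Since $[b,n_y]=\pm b$, the Jacobi identity shows that $F=[b,B_k]$ solves
\[
\dot F=-i[G^k,F]\mp iv(y)F-i\sum_{Z:\ y\in Z\subset\Lambda_k}\big[[b,\Psi(Z)],B_k\big].
\]
The first two terms generate isometries. By \eqref{eq:comm}, the last has norm at most $4\sum_zJ_\Psi(y,z)\osc_z(B_k)$. Variation of constants and summation over $b$ give
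\[
\osc_y(B_k(s))\le\osc_y(A)+8r\Big|\int_s^t\sum_zJ_{\Psi(s')}(y,z)\osc_z(B_k(s'))\,ds'\Big|.
\]
Multiply by $\omega(y)$, sum over $y$, and apply Gronwall's inequality. This proves \eqref{eq:LR} for $B_k$. In particular $B_k(s)$ is bounded in $\cA_\infty$, uniformly in $k$ and locally uniformly in $s$.

For $y\notin\Lambda_k$ we have $k\le\langle y-z\rangle\langle z\rangle$. So for $l>k$, and also with $G$ in place of $G^l$, \eqref{eq:comm} gives
\begin{equation}\label{eq:cauchy}
\|[G^l-G^k,B_k]\|\le2\sum_z\sum_{y\notin\Lambda_k}J_\Psi(y,z)\osc_z(B_k)\le\frac2k\,[\Psi]_1\|B_k\|_{1,0}.
\end{equation}
By variation of constants, $\|B_l(s)-B_k(s)\|=O(1/k)$ locally uniformly in $s$. The limit $B(s)$ thus exists, also in $\cA_\infty$ by Lemma~\ref{lem:al}(c), and it satisfies \eqref{eq:LR} by Fatou's lemma. The maps $\fU_{t,s}$ extend to $\cA$ and inherit the composition law, so they are automorphisms. By \eqref{eq:cauchy} and Lemma~\ref{lem:der} we can pass to the limit in the equation for $B_k$:
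\[
B(s)=A+\int_s^t\delta_{G(s')}B(s')\,ds'.
\]
This identity, and \eqref{eq:LR} with polynomial weights, extend to $A\in\cA_\infty$ by density. The integrand is continuous in $\cA_\infty$, so $B$ is $C^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}, item 2]
Apply Lemma~\ref{lem:LR} to the interaction $\Psi_\Phi$ frozen at one time. We obtain a group $e^{u\delta_\Phi}$ with $\partial_ue^{u\delta_\Phi}=\delta_\Phi e^{u\delta_\Phi}=e^{u\delta_\Phi}\delta_\Phi$ on $\cA_\infty$. The bound \eqref{eq:exp} follows from \eqref{eq:LR} and Lemma~\ref{lem:chain}.

By \eqref{eq:exp} and Lemma~\ref{lem:der}, the families of maps below are locally equicontinuous on $\cA_\infty$, so the product rule applies. Differentiating $e^{u'\delta_{\Phi'}}e^{(u-u')\delta_\Phi}A$ in $u'$ gives
\[
e^{u\delta_{\Phi'}}A-e^{u\delta_\Phi}A=\int_0^ue^{u'\delta_{\Phi'}}(\delta_{\Phi'}-\delta_\Phi)e^{(u-u')\delta_\Phi}A\,du'.
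\]
The same computation applies to interactions, so the group depends only on the derivation. Taking $\Phi(t)$ and $\Phi(t')$ in this formula shows first continuity and then continuous differentiability in $t$, with \eqref{eq:duh} for $\partial=\partial_t$. For $\partial=\delta_G$, differentiate $e^{u'\delta_\Phi}\delta_Ge^{(u-u')\delta_\Phi}A$ in $u'$ and use item 1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}, item 3]
In \eqref{eq:LR} take $A\in\cA_X$, $\kappa=e^{a|\cdot|}$ and $\omega(y)=e^{a\dist(y,X)}$. With $R=8rM|t-s|/a$ it reads
\[
\sum_ye^{a(\dist(y,X)-R)}\osc_y(\fU_{t,s}A)\le4r|X|\,\|A\|.
\]
If $\dist(y,X)>R$, then $(1+\dist(y,X))^\nu\le C(1+R)^\nu e^{a(\dist(y,X)-R)}$. There are at most $|X|(2R+1)^d$ other sites, and for these we use $\osc_y(\fU_{t,s}A)\le4r\|A\|$. Hence
\begin{equation}\label{eq:cone2}
\sum_y(1+\dist(y,X))^\nu\osc_y(\fU_{t,s}A)\le C(1+M|t-s|)^{\nu+d}\,|X|\,\|A\|.
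\end{equation}
For $G=H^\eps/\eta$, assumption (I) gives $M\le C/\eta$, and the case $\nu=0$ is \eqref{eq:cone}. The differential equation is part of Lemma~\ref{lem:LR}.
\end{proof}

\subsection{Inverse Liouvillian}

\begin{proof}[Proof of Proposition~\ref{prop:loc}, item 4]
Apply \eqref{eq:cone2} to $H_0$ frozen at time $t$, with $X=\Lambda_k(x)$. Since $\langle y-x\rangle\le(1+dk)(1+\dist(y,X))$, Lemma~\ref{lem:al}(b) gives
\begin{equation}\label{eq:tau}
\|\tau_uA\|_{\nu,x}\le C(1+|u|)^{\nu+d}\|A\|_{\nu+d+2,x}.
\end{equation}
As $w$ and $W$ decay faster than any power, $\cI$ and $\cJ$ preserve $\cA_\infty$. By \eqref{eq:duh},
\[
\partial_t(\tau_u\Phi_x)=\tau_u\dot\Phi_x+\int_0^u\tau_{u'}\,\delta_{\dot H_0}\,\tau_{u-u'}\Phi_x\,du'.
\]
Iterating, $\partial_t^j(\tau_u\Phi_x)$ is a finite sum of at most $j$-fold integrals over variables bounded by $|u|$. Each integrand is a product of maps $\tau_{u'}$ with $|u'|\le|u|$ and derivations $\delta_{\partial_t^iH_0}$, applied to a derivative of $\Phi_x$, all taken at time $t$. By \eqref{eq:tau} and Lemma~\ref{lem:der}, there is $\mu$ depending on $j$ and $\nu$ such that
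\[
\|\partial_t^j(\tau_u\Phi_x)\|_{\nu,x}\le C(1+|u|)^\mu\,p_\mu(\Phi).
\]
We may therefore differentiate under the integrals defining $\cI$ and $\cJ$. This shows that they preserve $\fC$, and that the derivatives of $\cI\Phi$ at $t$ involve only derivatives of $H_0$ and $\Phi$ at $t$.
\end{proof}

\subsection{Weight functions}

The last lemma connects rapid decay with the class $\cS$. It plays the role of \cite[Lemma A.1]{MT}.

\begin{lem}[Dominating weights]\label{lem:weight}
Let $c\ge0$ be a function on a subset of $[0,\infty)$ such that $M_\nu=\sup_s(1+s)^\nu c(s)<\infty$ for all $\nu$. Then $c\le(M_0+1)f$ for some $f\in\cS$.
\end{lem}

\begin{proof}
Put $\theta_\nu=2^{-\nu}/(1+M_\nu)$ and $f(s)=\prod_{\nu\ge1}(1+\theta_\nu s)^{-1}$. Then $f$ is positive, bounded and non-increasing, and it decays faster than any power. It satisfies $f(s+s')\ge f(s)f(s')$ because each factor does. Telescoping the product gives
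\[
\frac1{f(s)}=1+\sum_{\nu\geq1}\theta_\nu s\prod_{\mu<\nu}(1+\theta_\mu s)\le1+\sum_{\nu\geq1}\theta_\nu(1+s)^\nu.
\]
Hence $c/f\le M_0+\sum_\nu\theta_\nu M_\nu\le M_0+1$.
\end{proof}

\end{document}
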